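\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\Om}{\mathbf\Omega}

\title[Curvature and Koszul Calabi-Yau algebras]{Curvature, cyclic homology and the derived Poisson bracket of Koszul Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
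Call a quadratic algebra $TV/\langle R\rangle$ non-positively curved if $R\otimes V$ and $V\otimes R$ meet at an angle of at least $\pi/3$ for some Hermitian metric on $V$. We compute the cyclic homology of every such algebra, by a formula which for polynomial algebras is the Hochschild-Kostant-Rosenberg theorem. If the angle exceeds $\pi/3$, each higher cyclic homology group lies in a single weight. For Koszul Calabi-Yau algebras this gives a vanishing theorem for the derived Poisson bracket and, in dimension at least four, infinitesimal rigidity. As an application, we determine the cyclic homology, the Hochschild cohomology and the derived Poisson bracket for a very general cubic potential in $n\ge15$ variables. Algebras attached to affine buildings and to the octonions are treated as well.
\end{abstract}

\subjclass[2020]{16E40; 16S37; 14A22}
\keywords{Calabi-Yau algebra, cyclic homology, noncommutative Poisson structure, Garland's method}

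\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cyclic homology of a Koszul Calabi-Yau algebra is a graded Lie algebra. This was shown by Chen, Eshmatov, Eshmatov and Yang \cite{CEEY}, building on \cite{BCER}. The bracket comes from a derived non-commutative Poisson structure, and it induces Poisson brackets on the homology of derived representation schemes. In \cite{CEEY} it is worked out for the polynomial algebra, where cyclic homology is a space of differential forms.

In this paper we ask what this Lie algebra is for other Koszul Calabi-Yau algebras, and in particular for a typical one. The obstacle is cyclic homology itself. The Hilbert series determines only its Euler characteristic, and the individual groups are known for special families. Ginzburg \cite[\S2.1]{Ginzburg} raised the problem of finding their ranks for algebras defined by a potential. We compute them under a curvature condition that can be checked on a single matrix. The ground field is $\C$ throughout.

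\subsection{Curvature of quadratic algebras}
For subspaces $U,U'$ of a finite dimensional Hilbert space, put
$$c(U,U'):=\|P_UP_{U'}-P_{U\cap U'}\|<1,$$
where $P$ denotes orthogonal projection. This is the cosine of the smallest angle between $U$ and $U'$ once their intersection is removed. Let $A=TV/\langle R\rangle$, where $\dim V<\infty$ and $R\subset V\otimes V$. Given a Hermitian metric on $V$, set
$$c(A):=c(R\otimes V,\,V\otimes R),\qquad \sigma:=1-2P_R\in\mathrm{End}(V\otimes V).$$

\begin{definition}
The algebra $A$ is {\it non-positively curved} if $c(A)\le\frac12$ for some metric on $V$, and {\it negatively curved} if $c(A)<\frac12$ for some metric. Such a metric is then fixed.
\end{definition}

For the polynomial algebra, $\sigma$ is the flip and $c(A)=\frac12$ when $\dim V\ge2$. More generally, $c(A)\le\frac12$ whenever $\sigma$ satisfies the braid relation. Quadratic monomial algebras have $c(A)=0$. The $2$-Calabi-Yau algebra with the single relation $\sum_{i=1}^g[x_i,y_i]$ has $c(A)=1/2g$, so it is negatively curved for $g\ge2$, like a surface of genus $g$. Non-positively curved algebras are Koszul (Proposition \ref{prop:koszul}).

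\subsection{A non-commutative Hochschild-Kostant-Rosenberg theorem}
Write $\rHC_j(A)_m$ for the part of weight $m$ of reduced cyclic homology, where $V$ has weight $1$. Let $\h_m$ be the reflection representation of the symmetric group $S_m$, and let $\tau$ be the rotation $v_1\cdots v_m\mapsto v_mv_1\cdots v_{m-1}$ of $V^{\otimes m}$.

\begin{theorem}\label{thm:HKR}
Let $A$ be non-positively curved. For all $m\ge2$ and $j\ge0$, the space $\rHC_j(A)_m$ is isomorphic to the space of linear maps $f:\Lambda^j\h_m\to V^{\otimes m}$ such that
\begin{equation}\label{eq:flat}
f\circ(1\,2)=(\sigma\otimes1)\circ f,\qquad f\circ(1\,2\cdots m)=\tau\circ f .
\end{equation}
\end{theorem}

For $A=\mathrm{Sym}(V)$, these are the $S_m$-equivariant maps. They form the Schur functor of the hook $(m-j,1^j)$, which is the weight $m$ part of $\Omega^j/d\Omega^{j-1}$. In general $S_m$ does not act on $V^{\otimes m}$ through $\sigma$ and $\tau$. The theorem says that cyclic homology sees only the ``flat'' part of $V^{\otimes m}$, on which it does act.

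In negative curvature almost nothing is flat. Let $C_m=\bigcap_iV^{\otimes i}\otimes R\otimes V^{\otimes(m-i-2)}$ be the components of the Koszul dual coalgebra, and put
$$Z_m:=\{u\in C_m:\ \tau u=(-1)^{m-1}u\}.$$

\begin{corollary}\label{cor:vanish}
If $A$ is negatively curved and $j\ge1$, then $\rHC_j(A)$ is concentrated in weight $j+1$, where it equals $Z_{j+1}$.
\end{corollary}

\subsection{Koszul Calabi-Yau algebras}
The next statement is an analogue of the theorems of Bochner, Weil and Milnor on negatively curved manifolds. We write $\HH^i(A)_r$ for the Hochschild classes that raise weight by $r$.

\begin{theorem}\label{thm:CY}
Let $A$ be a negatively curved Calabi-Yau algebra of dimension $d\ge3$.
\begin{enumerate}
\item The derived Poisson bracket on $\rHC_\bullet(A)$ vanishes, except possibly between $\rHC_{d-2}(A)=Z_{d-1}$ and $\rHC_0(A)$. In particular it is zero if $Z_{d-1}=0$.
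\item For $i\le d-2$ and $r\ge0$ we have $\HH^i(A)_r=0$, apart from $\HH^0(A)_0=\C$ and the line $\HH^1(A)_0$ spanned by the Euler derivation. In particular, if $d\ge4$, then $A$ has no non-trivial graded infinitesimal deformation.
\item $A$ has exponential growth.
\end{enumerate}
\end{theorem}

We show in Proposition \ref{prop:building} that such algebras exist in every odd dimension $d\ge3$. In dimension three they allow us to settle the typical case. A {\it cubic potential} is a tensor $w\in V^{\otimes3}$ with $\tau w=w$. Its algebra $A_w$ has as relations the contractions of $w$ with $V^*$ in the last factor. As usual, {\it very general} means outside a countable union of proper Zariski closed subsets.

\begin{theorem}\label{thm:generic}
Let $n=\dim V$, and suppose that $n\ge15$ or $n\in\{5,7,10,11,12,13\}$. For a very general cubic potential $w$, the Koszul $3$-Calabi-Yau algebra $A=A_w$ has the following properties.
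\begin{enumerate}
\item $\rHC_2(A)$ is a line in weight $3$, and $\rHC_j(A)=0$ for $j\ne0,2$.
\item If $\lambda+\lambda^{-1}=n-1$ and $\varphi$ is Euler's function, then for $m\ge1$
$$\dim\HC_0(A)_m=1-\delta_{m,3}+\frac1m\sum_{s\mid m}\varphi(m/s)(\lambda^s+\lambda^{-s}).$$
\item $\HH^0(A)=\C$, the space $\HH^1(A)$ is spanned by the Euler derivation, and up to a shift of weight $\HH^2(A)\cong\rHC_0(A)$ and $\HH^3(A)\cong\HC_0(A)$.
\item The derived Poisson bracket on $\rHC_\bullet(A)$ is zero.
\end{enumerate}
\end{theorem}

Some restriction on $n$ is needed, since the Sklyanin algebras ($n=3$) have a central cubic. We do not decide the cases $n=4,6,8,9,14$.

Thus a non-zero derived Poisson bracket in dimension three is exceptional. When it occurs in non-positive curvature, Theorem \ref{thm:HKR} can be used to find it. In \S\ref{sec:G2} we do this for Smith's octonion algebra \cite{Smith}, where $\rHC_1$ turns out to be the Lie algebra $\mathfrak g_2\ltimes\C^7$.

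\subsection{Relations to earlier work}
Hochschild and cyclic homology have been computed for quantum affine spaces \cite{Wambst}, for Sklyanin algebras and their relatives \cite{VdB94,EG2}, and for Yang-Mills algebras \cite{HS}. These computations use a braiding, a commutative degeneration or a Lie algebra. Etingof and Ginzburg \cite{EG} treated non-commutative complete intersections, which have global dimension two. It is explained in \cite[\S2.1]{Ginzburg} why their technique does not extend to potentials. That very general homogeneous potentials are Calabi-Yau, as soon as one is, is due to Bocklandt \cite{Bocklandt}.

Our method is Garland's \cite{Garland}, in the language of angles between subspaces developed by Dymara and Januszkiewicz \cite{DJ}, Kassabov \cite{Kassabov}, and Grinbaum-Reizes and Oppenheim \cite{GO}. The threshold $\frac12$ is familiar from \.Zuk's criterion \cite{Zuk}. We claim no novelty for \S\ref{sec:angles}, including the Koszul property, which follows readily from these works and which for Hecke symmetries is due to Gurevich \cite{Gurevich}. The proofs are included because we need their equality case. What is new, as far as we know, is the application to the cyclic complex. Its combinatorics is that of the {\it affine} Dynkin diagram $\tilde A_{m-1}$, so Garland's inequality degenerates, and the chains for which it is an equality can be identified exactly.

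In \S\ref{sec:cyclic} we express cyclic homology through a family of subspaces arranged on a circle. The estimates are in \S\ref{sec:angles}, and the harmonic chains are found in \S\ref{sec:harmonic}. Calabi-Yau algebras and the negatively curved examples are the subject of \S\ref{sec:CY}. The main theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:G2} treats the octonion algebra.

\section{Cyclic homology of quadratic algebras}\label{sec:cyclic}

\subsection{The complex of a family of subspaces}
Let $(U_i)_{i\in I}$ be a finite family of subspaces of a finite dimensional Hilbert space $H$. For $S\subset I$ put $U_S=\bigcap_{i\in S}U_i$, with $U_\emptyset=H$, and let $P_S$ be the projection onto $U_S$. We abbreviate $T\cup\{i\}$ to $Ti$.

Let $\epsilon_i$ be the standard basis of $\C^I$, and $\epsilon_S$ the corresponding orthonormal basis of $\Lambda^\bullet\C^I$. Define
$$\mathcal K_j=\bigoplus_{|S|=j}U_S\otimes\epsilon_S\ \subset\ H\otimes\Lambda^j\C^I ,$$
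with differential $d$ given by contraction with $\sum_i\epsilon_i^*$. We regard a chain $f$ as an alternating function of $j$ indices. If $T$ is an ordered set of $j-1$ indices and $f_{iT}$ is the value at $(i,T)$, then
\begin{equation}\label{eq:d}
(df)_T=\sum_{i\notin T}f_{iT}.
\end{equation}

\subsection{The cobar construction}
Let $A=TV/\langle R\rangle$. For $1\le i\le m-1$, let $U_i\subset V^{\otimes m}$ be the subspace with $R$ in the positions $i,i+1$. Let $\Om_m$ be the complex of the family $(U_1,\dots,U_{m-1})$, and put $\Om_0=\C$. The product
$$(u\otimes\epsilon_S)(v\otimes\epsilon_{S'})=uv\otimes\epsilon_S\wedge\epsilon_{p+S'}\qquad(u\in V^{\otimes p})$$
makes $\Om=\bigoplus_m\Om_m$ a DG algebra with $\mathrm H_0(\Om)=A$. As a graded algebra it is free on the spaces $C_p$, $p\ge1$, placed in degree $p-1$ and weight $p$. Up to sign conventions, it is the cobar construction of the Koszul dual coalgebra.

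If $\Om$ has no homology in positive degrees, it is the minimal quasi-free resolution of $A$, and $A$ is Koszul. For any quasi-free resolution $Q\to A$, the theorem of Feigin and Tsygan \cite{FT} (see \cite[\S2.2]{CEEY}) gives
\begin{equation}\label{eq:FT}
\rHC_\bullet(A)\cong\mathrm H_\bullet(\bar Q_\natural),\qquad \bar Q_\natural:=Q/(\C+[Q,Q]).
\end{equation}

\subsection{Cyclic chains}
Let $m\ge2$ and $U_m:=\tau U_{m-1}$. Then $\tau U_i=U_{i+1}$ for all $i\in\Z/m$. Let $\mathcal C_m$ be the complex of the family $(U_i)_{i\in\Z/m}$, with the term $S=\Z/m$ omitted. The group $\Z/m$ acts on $\mathcal C_m$ by unitary chain maps, its generator acting by $\tau$ on $V^{\otimes m}$ and by $\epsilon_i\mapsto\epsilon_{i+1}$.

\begin{lemma}\label{lem:cyclic}
The weight $m$ part of $\bar\Om_\natural$ is isomorphic to the complex of coinvariants $(\mathcal C_m)_{\Z/m}$.
\end{lemma}

\begin{proof}
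The subcomplex $\Om_m\subset\mathcal C_m$ consists of the terms with $m\notin S$. Every proper subset of $\Z/m$ has a rotation that avoids $m$. Hence the coinvariants are the quotient of $\Om_m$ by the relations $x=\tau^qx$, where $0<q<m$, $x\in U_S\otimes\epsilon_S$, and both $S$ and $S+q$ avoid $m$.

Put $p=m-q$. The condition says that $S$ avoids $p$ and $m$, so these $x$ span the products $ab$ with $a\in\Om_p$ and $b\in\Om_q$. Finally, $\tau^q(ab)=(-1)^{|a||b|}ba$.
\end{proof}

\section{Angles between subspaces}\label{sec:angles}

We use the following description of the cosine: $c(U,U')$ is the least $c\ge0$ such that $|\langle u,u'\rangle|\le c|u||u'|$ for all $u'\in U'$ and all $u\in U$ orthogonal to $U\cap U'$.

\subsection{Angles between intersections}

\begin{lemma}[Kassabov \cite{Kassabov}]\label{lem:three}
Let $U_1,U_2,U_3\subset H$ and $c_{il}=c(U_i,U_l)$. Then
$$c(U_{13},U_{23})\le\frac{c_{12}+c_{13}c_{23}}{\sqrt{1-c_{13}^2}\,\sqrt{1-c_{23}^2}} .$$
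\end{lemma}

\begin{proof}
Regard $H$ as a real Hilbert space, which does not change the cosines. We may assume that $\alpha=c(U_{13},U_{23})$ is positive. Choose unit vectors $u\in U_{13}$ and $v\in U_{23}$, orthogonal to $U_{123}$, with $P_{23}u=\alpha v$ and $P_{13}v=\alpha u$. If $P_{12}u=0$, then $\alpha\le c_{12}$ and we are done.

Otherwise let $z=P_{12}u/|P_{12}u|$. It lies in $U_{12}$ and is orthogonal to $U_{123}$, so $z\notin U_3$. Thus $u,v,z$ are the vertices of a spherical triangle; call its angles $\hat u,\hat v,\hat z$.

The angle $\hat u$ is formed by $v-\alpha u$, which lies in $U_3$ and is orthogonal to $U_{13}$, and by $z-\langle z,u\rangle u\in U_1$. Hence $|\cos\hat u|\le c_{13}$. In the same way $|\cos\hat v|\le c_{23}$. The angle $\hat z$ is formed by $u-P_{12}u$, which lies in $U_1$ and is orthogonal to $U_{12}$, and by $v-\langle v,z\rangle z\in U_2$. Hence $|\cos\hat z|\le c_{12}$. Now apply the dual law of cosines,
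$\alpha\sin\hat u\sin\hat v=\cos\hat z+\cos\hat u\cos\hat v$.
\end{proof}

Let $(e_i)_{i\in I}$ be non-zero vectors in a Euclidean space, and put $\gamma(e,e')=-\langle e,e'\rangle/|e||e'|$. We say that $(e_i)$ is a {\it model} for $(U_i)$ if $c(U_i,U_l)\le\gamma(e_i,e_l)$ for all $i\ne l$. For $T\subset I$, let $e_i^T$ be the component of $e_i$ orthogonal to all $e_t$ with $t\in T$.

\begin{lemma}\label{lem:model}
Let $(e_i)$ be a model for $(U_i)$, and let $i,l\notin T$ be distinct. If the vectors indexed by $Til$ are linearly independent, then
$$c(U_{Ti},U_{Tl})\le\gamma_{il}^T:=\gamma(e_i^T,e_l^T).$$
\end{lemma}

\begin{proof}
We may assume that $I=Til$. The bound in Lemma \ref{lem:three} is increasing in each $c_{il}$. When the $c_{il}$ are replaced by the $\gamma(e_i,e_l)$, it becomes $\gamma(e_1^{\{3\}},e_2^{\{3\}})$. So for $t\in T$ the vectors $e_a^{\{t\}}$, $a\ne t$, are a model for the family $(U_a\cap U_t)_{a\ne t}$. Conclude by induction on $|T|$.
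\end{proof}

\subsection{Garland's inequality}

\begin{lemma}\label{lem:garland}
Let $(e_i)$ be a model for $(U_i)$, and let $j\ge1$. Assume that every subfamily of at most $j+1$ of the $e_i$ is linearly independent. Then for $f\in\mathcal K_j$,
\begin{equation}\label{eq:garland}
\|df\|^2+\|d^*f\|^2\ \ge\ \sum_{|S|=j}\sum_{l\notin S}|P_{Sl}f_S|^2+\sum_{|T|=j-1}\Big|\sum_{i\notin T}|f_{iT}|\frac{e_i^T}{|e_i^T|}\Big|^2 .
\end{equation}
If equality holds, then for all $T$ and all distinct $i,l\notin T$,
\begin{equation}\label{eq:equality}
\mathrm{Re}\,\langle(1-P_{Til})f_{iT},f_{lT}\rangle=-\gamma_{il}^T\,|f_{iT}||f_{lT}| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:d},
$$\|df\|^2=\sum_T\Big(\sum_i|f_{iT}|^2+\sum_{i\ne l}\langle f_{iT},f_{lT}\rangle\Big).$$
The value of $d^*f$ at $(l,i,T)$ is $P_{Til}$ applied to the alternating sum $f_{iT}-f_{lT}+\cdots$. Therefore
$$\|d^*f\|^2=\sum_S\sum_{l\notin S}|P_{Sl}f_S|^2-\sum_T\sum_{i\ne l}\langle P_{Til}f_{iT},f_{lT}\rangle .$$
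In the sum of these two expressions, the cross terms are the left hand sides of \eqref{eq:equality}. By Lemma \ref{lem:model}, each is at least the corresponding right hand side. Both assertions follow.
\end{proof}

\subsection{The root system as a model}
Let $m\ge3$, and let $b_1,\dots,b_m$ be the standard basis of $\mathbb R^m$. The unit vectors
$$e_i=(b_i-b_{i+1})/\sqrt2,\qquad i\in\Z/m,$$
span $\h_m$. Their only linear relation is $\sum e_i=0$. We have $\langle e_i,e_{i+1}\rangle=-\frac12$, and all other pairs are orthogonal.

In $V^{\otimes m}$ we have $c(U_i,U_{i+1})=c(A)$. For all other pairs, $P_i$ and $P_l$ act on disjoint factors and commute, so $c(U_i,U_l)=0$. Hence, {\it if $c(A)\le\frac12$, then $(e_i)_{i\in\Z/m}$ is a model for $(U_i)_{i\in\Z/m}$.}

\begin{proposition}\label{prop:koszul}
If $A$ is non-positively curved, then $\Om\to A$ is a quasi-isomorphism. In particular $A$ is Koszul.
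\end{proposition}

\begin{proof}
The claim is clear in weights $m\le2$. For $m\ge3$, the vectors $e_1,\dots,e_{m-1}$ are linearly independent, and so are the $e_i^T$ with $i\in\{1,\dots,m-1\}\setminus T$. By \eqref{eq:garland}, a chain of positive degree in $\Om_m$ with $df=d^*f=0$ is zero.
\end{proof}

\section{Harmonic cyclic chains}\label{sec:harmonic}

Assume that $A$ is non-positively curved and $m\ge2$. We define the $e_i$ by the same formula when $m=2$, and from now on $\h_m$ is complexified.

By \eqref{eq:d}, a chain $f\in\mathcal C_m$ of degree $j$ is a cycle exactly when the assignment $e_S\mapsto f_S$ respects the relation $\sum e_i=0$; here $e_S$ is the wedge product of the $e_i$, $i\in S$. So cycles are the linear maps
$$f:\Lambda^j\h_m\to V^{\otimes m}\quad\text{with}\quad f(e_l\wedge\Lambda^{j-1}\h_m)\subset U_l\ \text{ for all }l.$$
Let $p_l$ be the orthogonal projection of $\Lambda^j\h_m$ onto $e_l\wedge\Lambda^{j-1}\h_m$. The transposition $(l,l+1)$ acts on $\Lambda^j\h_m$ as $1-2p_l$. The following is the main step of the paper.

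\begin{theorem}\label{thm:harmonic}
The chains $f\in\mathcal C_m$ of degree $j$ with $df=d^*f=0$ are exactly the linear maps $f:\Lambda^j\h_m\to V^{\otimes m}$ such that $P_l\circ f=f\circ p_l$ for all $l\in\Z/m$.
\end{theorem}

\begin{proof}
For $j=0$ we have $p_l=0$, and both conditions say that $f$ is orthogonal to all $U_l$. For $j=m-1$ we have $p_l=1$ and $d^*=0$, and both say that $f$ maps the line $\Lambda^{m-1}\h_m$ into $\bigcap_lU_l$. For $j\ge m$ both spaces are zero. So let $1\le j\le m-2$. Then Lemma \ref{lem:garland} applies, and the omitted term of $\mathcal C_m$ plays no role.

Suppose first that $P_lf=fp_l$ for all $l$. Then $f$ is a cycle. For $|S'|=j+1$, the vectors $e_l$ with $l\in S'$ are independent, so the images of the corresponding $p_l$ meet in zero. Thus $\sum_{l\in S'}(1-p_l)$ is invertible. Since
$$0=P_{S'}\sum_{l\in S'}(1-P_l)f=P_{S'}f\sum_{l\in S'}(1-p_l),$$
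we get $P_{S'}f=0$. Hence $d^*f=0$.

Conversely, suppose that $df=d^*f=0$. Then \eqref{eq:garland} is an equality, and each term on its right hand side vanishes. Fix $T$ with $|T|=j-1$, and distinct $i,l\notin T$. The first sum shows that $f_{iT}$ is orthogonal to $U_{Til}$. By Lemma \ref{lem:model},
$$|P_{Tl}f_{iT}|\le\gamma_{il}^T|f_{iT}|,$$
while \eqref{eq:equality} becomes
$$\mathrm{Re}\,\langle P_{Tl}f_{iT},f_{lT}\rangle=-\gamma_{il}^T|f_{iT}||f_{lT}| .$$
The only relation among the vectors $e_a^T$, $a\notin T$, is that their sum is zero. So the second sum in \eqref{eq:garland} gives $|f_{aT}|=\lambda_T|e_a^T|$ for all $a\notin T$, with $\lambda_T\ge0$ independent of $a$. If $\lambda_T>0$, we are in the equality case of the Cauchy-Schwarz inequality, and therefore
\begin{equation}\label{eq:key}
P_{Tl}f_{iT}=\frac{\langle e_i^T,e_l^T\rangle}{|e_l^T|^2}\,f_{lT}.
\end{equation}
If $\lambda_T=0$, both sides of \eqref{eq:key} are zero.

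It remains to replace $P_{Tl}$ by $P_l$. Fix $l$. Because $\sum e_a=0$, the elements $e_S$ with $l+1\notin S$ span $\Lambda^j\h_m$, and it suffices to check $P_lf=fp_l$ on these. If $l\in S$, both sides give $f(e_S)$.

If $l\notin S$, write $e_S=\pm e_i\wedge e_T$, choosing $i=l-1$ if $l-1\in S$. Then $T$ contains none of $l-1,l,l+1$. Consequently $P_l$ commutes with $P_T$, and $P_lf_{iT}=P_{Tl}f_{iT}$. Also $e_l$ is orthogonal to all $e_t$, $t\in T$, so that $e_l^T=e_l$. Now \eqref{eq:key} reads
$$P_lf(e_i\wedge e_T)=\langle e_i,e_l\rangle f(e_l\wedge e_T)=f\big(p_l(e_i\wedge e_T)\big).\qedhere$$
\end{proof}

\section{Koszul Calabi-Yau algebras}\label{sec:CY}

We recall three known facts. First, a Koszul algebra $A$ is $d$-Calabi-Yau if and only if its Koszul dual is a graded symmetric Frobenius algebra with socle in degree $d$ (see \cite[\S6]{CEEY} and \cite{BSW}). Explicitly, this means that
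\begin{equation}\label{eq:frob}
C_{d+1}=0,\quad C_d=\C w,\quad\tau w=(-1)^{d-1}w,\quad w\in C_p\otimes C_{d-p}\text{ is non-degenerate for all }p.
\end{equation}

Second, the Connes sequence of a graded algebra splits into short exact sequences \cite[Theorem 4.1.13]{Loday}. Together with Van den Bergh's duality $\Psi$ \cite{VdB98}, this gives, for $r+d>0$,
\begin{equation}\label{eq:HH}
\HH^i(A)_r\cong\HH_{d-i}(A)_{r+d}\cong\rHC_{d-i}(A)_{r+d}\oplus\rHC_{d-i-1}(A)_{r+d}.
\end{equation}
In particular $\rHC_j(A)=0$ for $j\ge d$.

Third, the derived Poisson bracket has degree $2-d$ and weight $-d$. The weight zero part $\HC_\bullet(\C)$ is central, so the bracket descends to $\rHC_\bullet(A)$. The injective map
\begin{equation}\label{eq:ham}
\Psi^{-1}\circ B:\ \rHC_j(A)_m\longrightarrow\HH^{d-1-j}(A)_{m-d},
\end{equation}
where $B$ is Connes' operator, takes it to the Gerstenhaber bracket \cite[Theorem 1.4, Corollary 1.5 and \S8]{CEEY}.

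\subsection{Growth}
Suppose that \eqref{eq:frob} holds and $|w|=1$. In an orthonormal basis $x_1,\dots,x_n$ of $V$, write $w=\sum x_a\otimes w_a=\pm\sum w_a\otimes x_a$. Then $\langle w\otimes x_b,x_a\otimes w\rangle=\pm\langle w_a,w_b\rangle$. Since $C_{d+1}=0$,
\begin{equation}\label{eq:overlap}
c(C_d\otimes V,\,V\otimes C_d)=\big\|(\langle w_a,w_b\rangle)_{a,b}\big\| .
\end{equation}
The matrix on the right is positive and has trace $1$, so its norm is at least $1/n$.

\begin{proposition}\label{prop:growth}
Let $A$ be a non-positively curved Calabi-Yau algebra of dimension $d\ge2$. Then $\dim V\ge d$, and the inequality is strict if $A$ is negatively curved. Either $A$ has exponential growth, or $\dim V=d$ and its Hilbert series is $(1-t)^{-d}$.
\end{proposition}

\begin{proof}
Choose $u\ge1$ with $c:=1/(u+u^{-1})\ge c(A)$, taking $u>1$ in the negatively curved case. Put $[k]=u^{k-1}+u^{k-3}+\dots+u^{1-k}$. The $k\times k$ tridiagonal matrix with $1$ on the diagonal and $-c$ next to it has determinant $D_k=c^k[k+1]>0$. For $k=d$, it is the Gram matrix of a model for $U_1,\dots,U_d\subset V^{\otimes(d+1)}$.

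Let $T=\{2,\dots,d-1\}$. The Gram matrix of $e_1^T,e_d^T$ has diagonal entries $D_{d-1}/D_{d-2}$ and off-diagonal entries $-c^{d-1}/D_{d-2}$. Hence $\gamma_{1d}^T=1/[d]$. By Lemma \ref{lem:model} and \eqref{eq:overlap}, $n\ge[d]$. This is at least $d$, and exceeds $d$ if $u>1$.

Finally, the Hilbert series satisfies $h_A(t)^{-1}=\sum_p(-1)^p\dim C_p\,t^p=\prod_{i=1}^d(1-\zeta_it)$, with $\sum\zeta_i=n\ge d$. So either some $|\zeta_i|>1$, or all $\zeta_i=1$.
\end{proof}

In particular, the equality of Gelfand-Kirillov and global dimension expected by Artin and Schelter \cite{AS} holds for non-positively curved Calabi-Yau algebras of polynomial growth.

\subsection{Examples}
We begin with a test for cubic potentials.

\begin{lemma}\label{lem:cubic}
Let $w$ be a cubic potential whose space of relations $R$ has dimension $n=\dim V\ge2$. If the second largest singular value of $P_{R\otimes V}P_{V\otimes R}$ is at most $\frac12$, then it equals $c(A_w)$, and $A_w$ is Koszul and $3$-Calabi-Yau with $C_3=\C w$.
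\end{lemma}

\begin{proof}
The multiplicity of the singular value $1$ is $\dim C_3$, and $w\in C_3$. So $C_3=\C w$, and the next singular value is $c(A_w)$. By Proposition \ref{prop:koszul}, $A_w$ is Koszul. A non-zero element $w\otimes v=v'\otimes w$ of $C_4$ would give $w\in v'\otimes V^{\otimes2}$, which contradicts $\dim R\ge2$. Thus \eqref{eq:frob} holds.
\end{proof}

\subsubsection{Potentials from additive characters}

\begin{proposition}\label{prop:gauss}
For each $n$ as in Theorem \ref{thm:generic}, there is a cubic potential $w$ in $n$ variables such that $A_w$ is negatively curved, $3$-Calabi-Yau with $C_3=\C w$, and $Z_2=0$.
\end{proposition}

\begin{proof}
We first choose a power $q\ge n$ of a prime $p\ge5$ such that
\begin{equation}\label{eq:q}
3q+2\sqrt q<4n .
\end{equation}
For $n\le29$, take the smallest of $5,7,11,13,17,19,23,25,29$ that is at least $n$. For $n\ge30$, Nagura's theorem \cite{Nagura} provides a prime with $n<q<6n/5$, and this satisfies \eqref{eq:q}.

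Put $k=q-n$. Let $I\subset\F_q$ have $n$ elements, and let $V$ have orthonormal basis $(x_a)_{a\in I}$. Fix a non-trivial additive character $\chi$ of $\F_q$, and define
$$w=\sum_{\substack{a,b,c\in I\\a+b+c=0}}\chi(a^2b+b^2c+c^2a)\,x_ax_bx_c=\sum_cr_c\otimes x_c=\sum_ax_a\otimes r_a .$$
The relations $r_c$ involve disjoint sets of monomials, and $|r_c|^2\ge q-2k>0$. Their non-zero coefficients are $p$-th roots of unity, so no $r_c$ is antisymmetric. As the flip preserves the grading of $x_ax_b$ by $a+b$, we get $Z_2=R\cap\Lambda^2V=0$.

Consider the matrix $G$ of inner products $\langle r_c\otimes x_{c'},x_a\otimes r_{a'}\rangle$. An entry vanishes unless $c'=c+s$ and $a'=a-s$ for some $s\in\F_q$, and $b:=-a-c$ lies in $I$. Thus $G$ is a direct sum of blocks $G_s$, with rows indexed by $c$ and columns by $a$.

For $b=-a-c$, the cubic $a^2b+b^2c+c^2a$ equals $\phi(a,c)=-a^3+3ac^2+c^3$. So the non-zero entries of $G_s$ are
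$$\chi\big(\phi(a,c)-\phi(a-s,c+s)\big)=\chi(-6sac)\,\alpha_s(a)\,\beta_s(c),$$
where $|\alpha_s|=|\beta_s|=1$. Let $G_s'$ be the matrix given by this formula in all positions. For $s\ne0$ it is, up to unitary diagonal factors, a submatrix of the Fourier matrix of $\F_q$, so $\|G_s'\|\le\sqrt q$. For $s=0$ it has rank one. For each $b\notin I$, the positions with $a+c=-b$ lie in distinct rows and columns. Hence $\|G_s-G_s'\|\le k$.

It follows that $G$ is the sum of a matrix of rank one and a matrix of norm at most $\sqrt q+k$. After normalizing the two orthogonal bases, we find that the second singular value of $P_{R\otimes V}P_{V\otimes R}$ is at most $(\sqrt q+k)/(q-2k)$. By \eqref{eq:q} this is less than $\frac12$. Now apply Lemma \ref{lem:cubic}.
\end{proof}

\subsubsection{Algebras from affine buildings}
The construction below is modelled on the algebras that Josuat-Verg\`es and Nadeau \cite{JN} attach to dual braid monoids.

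\begin{proposition}\label{prop:building}
For every odd $d\ge3$ and every prime power $q$, there is a $d$-Calabi-Yau algebra $A$ with
$$c(A)=\frac{\sqrt q}{q+1}<\frac12,\qquad\dim C_p=\binom dp_{\!q}.$$
\end{proposition}

\begin{proof}
Let $\mathcal O=\F_q[[\varpi]]$, with fraction field $F$. Cartwright and Steger \cite{CS} constructed a subgroup of $\mathrm{PGL}_d(F)$ that acts simply transitively on the homothety classes of lattices in $F^d$. Its preimage $\Gamma$ in $\mathrm{GL}_d(F)/\mathcal O^\times$ acts simply transitively on the lattices themselves, and contains $\varpi$ as a central element.

Fix a lattice $L_0$. Let $V$ have as an orthonormal basis the $g\in\Gamma$ such that $gL_0$ is a maximal sublattice of $L_0$. Putting $L_i=g_1\cdots g_iL_0$ identifies words $g_1\cdots g_m$ with chains $L_0\supset\dots\supset L_m$ having steps of length one. So $V^{\otimes m}$ is the space of functions on these chains. Call an $\mathcal O$-module {\it elementary} if $\varpi$ kills it. Let $R$ consist of the functions that are independent of $L_1$ and vanish unless $L_0/L_2$ is elementary. Then $U_i$ has the same description in terms of $L_{i-1},L_i,L_{i+1}$.

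The space $V^{\otimes3}$ splits orthogonally according to $L_3$, compatibly with $U_1$ and $U_2$. There are three cases for $M=L_0/L_3$.
\begin{itemize}
\item[$-$] If $M$ is cyclic, the components of $U_1$ and $U_2$ are zero.
\item[$-$] If $M\cong\mathcal O/\varpi^2\oplus\mathcal O/\varpi$, they are spanned by the indicator functions of the conditions $L_2/L_3=\varpi M$ and $L_1/L_3=\ker(\varpi|_M)$. These are two sets of $q+1$ chains with one chain in common, so the cosine is $1/(q+1)$.
\item[$-$] If $M$ is elementary, the chains are the flags of a projective plane, and the components are the functions of the point and the functions of the line. The incidence matrix $N$ satisfies $NN^t=q+J$, where $J$ has all entries $1$. So the cosine is $\sqrt q/(q+1)$.
\end{itemize}
This gives the value of $c(A)$, and $A$ is Koszul.

We claim that any $f\in C_p$ is supported on chains with $L_0/L_p$ elementary. Let $p\ge3$, and suppose that $f$ is non-zero on a chain. It is also non-zero on the chain obtained by replacing $L_1$ with another lattice $L_1'$ between $L_0$ and $L_2$. By induction $\varpi L_1$ and $\varpi L_1'$ lie in $L_p$, and $L_0=L_1+L_1'$. This proves the claim.

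Any two complete flags in $\F_q^p$ are joined by changes of one subspace at a time. So $C_p$ has a basis $(c_g)$ indexed by the $g$ for which $L_0/gL_0$ is elementary of length $p$, where $c_g$ is the sum of all words with product $g$. In particular $C_{d+1}=0$, and $C_d$ is spanned by $w=c_\varpi$. Since $\varpi$ is central, $\tau w=w$. Moreover $w=\sum_gc_g\otimes c_{g^{-1}\varpi}$ is non-degenerate in $C_p\otimes C_{d-p}$. As $d$ is odd, \eqref{eq:frob} holds.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:HKR}]
By Proposition \ref{prop:koszul}, \eqref{eq:FT} and Lemma \ref{lem:cyclic}, the space $\rHC_j(A)_m$ is the homology of $(\mathcal C_m)_{\Z/m}$ in degree $j$. As $\Z/m$ acts unitarily, this is the space of invariant chains with $df=d^*f=0$.

The cycle $(1\,2\cdots m)$ sends $e_i$ to $e_{i+1}$, so invariance is the second condition in \eqref{eq:flat}. For an invariant $f$, the conditions $P_lf=fp_l$ of Theorem \ref{thm:harmonic} all follow by rotation from the one for $l=1$. That one is the first condition in \eqref{eq:flat}.
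\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanish}]
Let $1\le j\le m-2$, and let $f\ne0$ satisfy \eqref{eq:flat}. The kernel of $f$ is $S_m$-stable and $\Lambda^j\h_m$ is irreducible, so $f$ is injective. The restriction of $\Lambda^j\h_m$ to $S_3$ contains $\h_3\otimes\Lambda^{j-1}\C^{m-3}\ne0$, where $p_1p_2p_1$ has the eigenvalue $\frac14$. Hence so does $P_1P_2P_1$. This gives $c(A)\ge\frac12$, a contradiction.

For $j=m-1$, the representation $\Lambda^j\h_m$ is the sign character. Then \eqref{eq:flat} describes the vectors $u\in U_1$ with $\tau u=(-1)^{m-1}u$, which form $Z_m$. For $j\ge m$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
(1) Take classes of degrees $i$ and $j$. If $i,j\ge1$, their weights are $i+1$ and $j+1$, so their bracket has both degree and weight equal to $i+j+2-d$. It vanishes, because the degree of a non-zero reduced class is less than its weight.

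If $j=0$, the bracket has degree $i+2-d$, so it can be non-zero only for $i=d-2$ or $i=d-1$. But $\rHC_{d-1}(A)=Z_d$ has weight $d$. The map \eqref{eq:ham} sends it to $\HH^0(A)_0=\C$, so it is central.

(2) For $i\le d-2$ and $r\ge0$, both groups on the right of \eqref{eq:HH} have positive degree and weight at least $d$. By Corollary \ref{cor:vanish}, the only non-zero group of this kind is $\rHC_{d-1}(A)_d=\C w$. It contributes for $(i,r)=(0,0)$ and $(1,0)$. The Euler derivation is not inner, so it spans $\HH^1(A)_0$. Graded infinitesimal deformations are classified by $\HH^2(A)_0$.

(3) This is contained in Proposition \ref{prop:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For a cubic potential $w=\sum x_a\otimes r_a$, consider Ginzburg's DG algebra \cite[\S1.4]{Ginzburg}
$$\mathfrak D_w=\C\langle x_a,\theta_a,z\rangle,\qquad d\theta_a=r_a,\quad dz=\sum_a[x_a,\theta_a].$$
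Here $x_a,\theta_a,z$ have degrees $0,1,2$ and weights $1,2,3$. In each weight, $\mathfrak D_w$ and $(\bar{\mathfrak D}_w)_\natural$ are complexes on fixed finite dimensional spaces, whose differentials depend polynomially on $w$. So their Betti numbers are upper semicontinuous, and for very general $w$ they all take their minimal values.

Let $w_0$ be the potential of Proposition \ref{prop:gauss}. Then $\mathfrak D_{w_0}\cong\Om$ has no homology in positive degrees. By Corollary \ref{cor:vanish}, the homology of $(\bar{\mathfrak D}_{w_0})_\natural$ in positive degrees is the single line $Z_3$.

Therefore, for very general $w$, the algebra $\mathfrak D_w$ is a minimal resolution of $A_w$. So $A_w$ is Koszul, with $\dim C_2=n$, $C_3=\C w$ and $C_4=0$, and it is $3$-Calabi-Yau by \eqref{eq:frob}. By \eqref{eq:FT}, its reduced cyclic homology in positive degrees is at most a line, in degree $2$ and weight $3$. The class of $z$ is a non-zero element there. This proves (1).

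For (2) we use Igusa's formula \cite{Igusa},
$$\sum_{j,m}(-1)^j\dim\rHC_j(A)_m\,t^m=\sum_{s\ge1}\frac{\varphi(s)}s\log h_A(t^s),$$
together with
$$h_A(t)^{-1}=1-nt+nt^2-t^3=(1-t)(1-\lambda t)(1-\lambda^{-1}t).$$
Part (3) follows from (1), Van den Bergh's duality and \eqref{eq:HH}. For (4), the bracket has degree $-1$, while $\rHC_\bullet(A)$ is concentrated in even degrees.
\end{proof}

\section{Example: the octonion algebra}\label{sec:G2}

Let $V=\C^7$ be the space of imaginary octonions, with its standard orthonormal basis, and let $w=\sum\phi_{abc}x_ax_bx_c$ be the $G_2$-invariant alternating $3$-form. The algebra $A=A_w$ was introduced by Smith \cite{Smith}, who showed that it is Koszul and $3$-Calabi-Yau. It lies on the boundary $c(A)=\frac12$, so the full strength of Theorem \ref{thm:HKR} is needed.

\begin{theorem}\label{thm:G2}
The algebra $A$ is non-positively curved. The space $\rHC_2(A)$ is a line, and $\rHC_1(A)$, with the derived Poisson bracket, is isomorphic to $\mathfrak g_2\ltimes\C^7$.
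\end{theorem}

\subsection{The angle}
We use the standard identity (see \cite[\S2]{Bryant})
$$\sum_b\phi_{cab}\phi_{deb}=\delta_{cd}\delta_{ae}-\delta_{ce}\delta_{ad}+\psi_{cade},$$
where $\psi$ is totally antisymmetric. The map $\iota(x_c)=6^{-1/2}\sum\phi_{cab}x_ax_b$ is an isometry of $V$ onto $R$, and $\Lambda^2V=R\oplus\mathfrak g_2$. Put
$$\Theta=(1\otimes\iota^*)(\iota\otimes1)\in\mathrm{End}(V\otimes V).$$
Applying the identity to both $\Theta$ and $P_R=\iota\iota^*$, we obtain $6\Theta=7Q+1-2\tau-6P_R$, where $Q$ projects onto the invariant line. So $\Theta$ is self-adjoint and invertible, with the following eigenvalues:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&\C&S^2_0V&\mathfrak g_2&R\\\hline
\Theta&1&-1/6&1/2&-1/2\\
\tau&1&1&-1&-1
\end{array}
\end{equation}
The non-zero singular values of $P_{R\otimes V}P_{V\otimes R}$ are those of $\Theta$. By Lemma \ref{lem:cubic}, $c(A)=\frac12$.

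We also note that $\iota^*\otimes1$ is injective on $\Lambda^3V$. Indeed, up to a scalar its adjoint is the map $\mathfrak{gl}(V)\to\Lambda^3V$, $X\mapsto X\cdot w$. This has kernel $\mathfrak g_2$, so it is onto, since $49-14=35$.

\subsection{The cyclic homology}

\begin{proof}[Proof of Theorem \ref{thm:G2}]
We solve \eqref{eq:flat} for $j=2$ and $j=1$.

Let $j=2$. For $m=3$ we get $Z_3=\C w$. For $m\ge4$, a non-zero solution $f$ is a multiple of an isometry, by Schur's lemma. The cosine between $e_1\wedge e_2$ and $e_2\wedge e_3$ is $\frac13$. Their images lie in $U_{12}$ and $U_{23}$, which meet in zero and have cosine $\frac17$ by \eqref{eq:overlap}. So there is no such $f$.

Let $j=1$. For $m=2$ we get $Z_2=R$. For $m\ge3$, write $f(e_1)=(\iota\otimes1)\xi$ with $\xi\in V^{\otimes(m-1)}$, and put $\alpha=\tau\xi$. Then $f(e_2)=(1\otimes\iota\otimes1)\alpha$. The relations $P_2f(e_1)=-\frac12f(e_2)$ and $P_1f(e_2)=-\frac12f(e_1)$ become
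$$\Theta\xi=-\tfrac12\alpha,\qquad\Theta\alpha=-\tfrac12\xi,$$
where $\Theta$ acts on the first two factors. By \eqref{eq:table}, both $\xi$ and $\alpha$ are antisymmetric in these factors, and $\xi=(2P_1-1)\alpha$. For $m=3$ we have $\alpha=-\xi$, so $\xi\in\mathfrak g_2$.

Now let $m\ge4$. As $\alpha=\tau\xi$, the tensor $\alpha$ is also antisymmetric in its second and third factors, hence in its first three. Put $\beta=(\iota^*\otimes1)\alpha$. We claim that $\beta=0$; by the injectivity noted above, this gives $f=0$.

Since $e_1\perp e_3$, we have $P_3f(e_1)=0$, that is, $P_2\xi=0$. If $m=4$, then $\xi=\alpha\in\Lambda^3V$, and $P_2\alpha=0$ gives $\beta=0$.

Suppose that $m\ge5$. Applying $1\otimes\iota^*\otimes1$ to $\xi=(2P_1-1)\alpha$ shows that $\beta$ is killed by $2\Theta-\tau$ acting on its first two factors. By \eqref{eq:table}, $\beta\in R\otimes V^{\otimes(m-4)}$. On the other hand, $P_2\xi=0$ gives $P_3\alpha=0$, and hence $P_2\beta=0$. But $P_2$ is injective on $R\otimes V$, because $\Theta$ is invertible. So $\beta=0$.

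We have shown that $\rHC_1(A)$ consists of $R$ in weight $2$ and of a subspace of $\mathfrak g_2$ in weight $3$. The space $\HH^1(A)_0$ contains $\mathfrak g_2$ and the Euler derivation, so by \eqref{eq:HH} this subspace is all of $\mathfrak g_2$. Thus $\HH^1(A)$ is spanned by the seven partial derivatives, $\mathfrak g_2$ and the Euler derivation. The $G_2$-equivariant Lie algebra embedding \eqref{eq:ham} identifies $\rHC_1(A)$ with the span of the first two, which is $\mathfrak g_2\ltimes\C^7$.
\end{proof}

\end{document}
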